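# A Direct Proof of Kouba's Interpolation Theorem for Tensor Products

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Kouba's formulas
$$[E_0\hat\otimes F_0,E_1\hat\otimes F_1]_\theta=E_\theta\hat\otimes F_\theta,\qquad [E_0\check\otimes F_0,E_1\check\otimes F_1]_\theta=E_\theta\check\otimes F_\theta$$
in all the cases he considered. One orthogonal projection makes a boundary representation of an analytic tensor analytic term by term. A Gaussian average or a square function then estimates the projective norm. The resulting bounds are linear in the type 2 or 2-convexity constants.

## 1. Introduction, notation and background

Scalars are complex throughout. We write $X\hat\otimes Y$ and $X\check\otimes Y$ for the completed projective and injective tensor products. In finite dimensions, $(X\hat\otimes Y)^*=\mathcal L(X,Y^*)=X^*\check\otimes Y^*$. For a Banach couple, $X_\theta=[X_0,X_1]_\theta$ is Calderón's space, $0<\theta<1$.

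Kouba [K] proved the first formula of the abstract when each of the two couples consists of type 2 spaces or of 2-convex lattices. He proved the second under the dual hypotheses. The central question is finite-dimensional: if an analytic tensor has projective norm at most 1 on the boundary, is its projective norm at an interior point bounded independently of the dimension?

The answer in [K] passes through 2-summing norms. It shows that 2-convex matrix norms are stable under interpolation, and factors analytic functions with respect to such norms, using the Wiener–Masani theorem for both steps. It deduces an interpolation theorem for the Hilbert space factorization norm $\gamma_2$, and then returns to operator norms by the theorems of Kwapień and Pisier. Maurey's extension theorem enters in infinite dimensions. Defant and Michels [DM], following an idea of Pisier [Pi3], gave another proof for lattices by Maurey–Rosenthal factorization. For type 2 spaces they rely on Kouba's estimate.

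We work with the projective norm itself. The finite-dimensional proof consists of Theorem 2.1, in which no norm appears, and three short inequalities. It uses no 2-summing norms, no $\gamma_2$-norms and no theory of 2-convex matrix norms. Maurey's theorem is not needed at any stage.

The tools are classical. Theorem 2.1 is proved by the wandering subspace method ([Ha], [He]), which also underlies the Wiener–Masani theorem. Factorizations of this kind go back to Sarason [Sa], Haagerup and Pisier [HP], and Pisier [Pi2], who treated analytic functions with values in the projective product of two fixed type 2 spaces. Gaussian averages and square functions occur in [K, Lemmas 3.2 and 3.3] as auxiliary quantities. Our contribution is to estimate the projective norm with them directly, which removes the intermediate interpolation theorems.

We now fix notation. The type 2 constant $T_2(X)$ is the least $C$ such that
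$$\mathbb E\Big\|\sum g_kx_k\Big\|^2\le C^2\sum\|x_k\|^2$$
for independent standard real Gaussian variables $g_k$. Splitting into real and imaginary parts gives the same inequality for standard complex Gaussians, and from now on the $g_k$ are complex. The 2-convexity constant $M^{(2)}(X)$ of a lattice is the least $C$ with $\|(\sum|x_k|^2)^{1/2}\|\le C(\sum\|x_k\|^2)^{1/2}$. The 2-concavity constant $M_{(2)}(X)$ corresponds to the reverse inequality, and equals $M^{(2)}(X^*)$; see [LT].

Let $\mathbb D$ be the unit disc, $\mathbb T$ its boundary, $dm$ normalized Haar measure and $P^z$ the Poisson kernel. For $\rho\ge0$ on $\mathbb T$, put
$$\Gamma_z(\rho)=\exp\int\log\rho\;P^z\,dm .$$
A *family* $(V_t)_{t\in\mathbb T}$ is a finite-dimensional space $V$ with norms $\|\cdot\|_t$ that are measurable in $t$ and uniformly equivalent to a fixed norm. For $z\in\mathbb D$, the space $V_z$ is $V$ with the norm
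$$\|v\|_z=\inf\{\operatorname{ess\,sup}_t\|f(t)\|_t:\ f\in H^\infty(V),\ f(z)=v\}.$$
Dividing $f\in H^\infty(V)$ by the outer function of modulus $\|f(t)\|_t+\varepsilon$ shows that $\log\|f(z)\|_z\le\int\log\|f(t)\|_t\,P^z\,dm$. Hence, by Jensen's inequality,
$$\|f(z)\|_z^2\le\Gamma_z(\rho)^2\int\rho(t)^{-2}\|f(t)\|_t^2\,P^z(t)\,dm(t)\tag{1.1}$$
for every measurable $\rho$ bounded above and away from zero.

Sections 2 and 3 use the following standard facts.

**(A)** [CCRSW] The dual of $V_z$ is isometrically the space obtained at $z$ from the family $(V_t^*)$. A family equal to $X_1$ on an arc of measure $\theta$, and to $X_0$ elsewhere, gives $[X_0,X_1]_\theta$ isometrically at the centre. Continuous boundary data give the interpolation families of [K].

**(B)** [AB, Theorem 18.19] Let $Q$ be a compact metric space. If $\psi:\mathbb T\times Q\to\mathbb R$ is measurable in the first variable and continuous in the second, a minimizer of $\psi(t,\cdot)$ can be chosen measurably in $t$. In particular, this applies to solutions in $Q$ of finitely many equations and non-strict inequalities of this type, when they exist for each $t$.

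**(C)** Grothendieck's inequality [Pi1, Chapter 5], needed only when both factors are lattices. There is $K_G<2$ such that, for vectors $u_i,v_j$ in the unit ball of a Hilbert space,
$$\Big|\sum c_{ij}\langle u_i,v_j\rangle\Big|\le K_G\sup_{|\alpha_i|,|\beta_j|\le1}\Big|\sum c_{ij}\alpha_i\beta_j\Big|.$$

Section 2 contains the factorization, and Section 3 the finite-dimensional estimate. Section 4 passes to arbitrary couples. It includes a proof of a density statement that [K] and [DM] take for granted. Section 5 records two examples.

## 2. The factorization theorem

**Theorem 2.1.** *Let $X$ and $Y$ be bounded measurable matrix functions on $\mathbb T$, of sizes $m\times N$ and $N\times n$, with $XY\in H^\infty$. Then there is a measurable $N\times N$ matrix function $\Phi$, with $\|\Phi(t)\|\le1$ a.e., such that*
$$X\Phi\in H^\infty,\qquad \Phi^*Y\in H^\infty,\qquad XY=(X\Phi)(\Phi^*Y).$$

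PROOF. Let $M$ be the closure of $YH^2(\mathbb C^n)$ in $L^2(\mathbb T;\mathbb C^N)$. It is stable under multiplication by scalar $H^\infty$ functions, and $XM\subset H^2(\mathbb C^m)$. Put $L=M\ominus tM$.

For $\varphi,\psi\in L$ we have $t^k\varphi\perp\psi$ for all $k\ne0$, so $\langle\varphi(t),\psi(t)\rangle$ is a.e. constant. An orthonormal basis of $L$ is therefore orthonormal at almost every point, and has at most $N$ elements. Take these as the columns of $\Phi$, adding zero columns if necessary.

Since $L\subset M$, the bounded function $X\Phi$ is analytic. For $\eta\in\mathbb C^n$ and $k\ge1$, the function $t^kY\eta$ lies in $tM$ and so is orthogonal to $L$. This says that $\Phi^*Y$ is analytic.

Consequently $f=(I-\Phi\Phi^*)Y\eta$ belongs to $M$. It is pointwise orthogonal to the columns of $\Phi$, hence orthogonal to every $t^kL$. As $t^kM=t^kL\oplus t^{k+1}M$, it lies in every $t^kM$. Thus $Xf\in\bigcap_k t^kH^2(\mathbb C^m)=\{0\}$. ∎

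This contains the factorization theorem [K, Theorem 2.3], even with $\varepsilon=0$. We include the deduction, although nothing below depends on it.

Call a matrix norm $\delta$ *monotone* if $C^*C\le A^*A$ implies $\delta(C)\le\delta(A)$. Kouba's 2-convex norms are monotone. A continuous family of norms $(\delta_z)_{z\in\overline{\mathbb D}}$ is *subharmonic* if $\log\delta_z(A(z))$ is subharmonic whenever $A$ is analytic.

**Corollary 2.2.** *Let $(\alpha_z)$ and $(\beta_z)$ be subharmonic families of monotone norms on $m\times m$ and $m\times n$ matrices. Put $\gamma_z(T)=\inf\{\alpha_z(A)\beta_z(B):T={}^tBA\}$. Every $n\times m$ matrix function $U$, analytic on $\mathbb D$ and continuous on $\overline{\mathbb D}$, factors as $U={}^tBA$ with $A,B\in H^\infty$ and*
$$\alpha_z(A(z))\,\beta_z(B(z))\le\exp\int\log\gamma_t(U(t))\,P^z(t)\,dm(t)\qquad(z\in\mathbb D).$$

PROOF. By compactness, the infimum defining $\gamma_t(U(t))$ is attained, and is bounded and lower semicontinuous in $t$. By (B), write $U={}^tWV$ on $\mathbb T$ with $\alpha_t(V)\le1$ and $\beta_t(W)\le\gamma_t(U)$. Apply Theorem 2.1, and set $A=\Phi^*V$ and $B={}^t\Phi W$. By monotonicity, $A$ and $B$ satisfy the same boundary inequalities as $V$ and $W$. Subharmonicity finishes the proof. ∎

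Applied on smaller discs, this gives the sub-mean value inequality for $\log\gamma_z(U(z))$.

## 3. The finite-dimensional case

Each finite-dimensional space $E$ is given one of two structures. A structure consists of a functional $\sigma$ on finite sequences $x=(x_k)$ in $E$, and a constant $\kappa(E)\geq 1$.

* *Gaussian structure*, available on any space: $\sigma(x)=(\mathbb E\|\sum g_kx_k\|^2)^{1/2}$ and $\kappa(E)=T_2(E)$.
* *Lattice structure*, available if $E=\mathbb C^m$ and the canonical basis is 1-unconditional: $\sigma(x)=\|(\sum|x_k|^2)^{1/2}\|$ and $\kappa(E)=M^{(2)}(E)$.

All members of a family carry the same structure. The spaces $E_z$ inherit it, since a diagonal matrix that is contractive on every $E_t$ is contractive on $E_z$. For two spaces or families $E,F$, we set
$$K=1,\qquad K=2/\sqrt\pi,\qquad K=K_G$$
according as none, one or both carry the lattice structure.

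**Theorem 3.1.** *Let $(E_t)$ and $(F_t)$ be families, and let $\|\cdot\|_{[z]}$ be the norm obtained at $z\in\mathbb D$ from the family $(E_t\hat\otimes F_t)$. Put*
$$c(z)=K\exp\int\log\big(\kappa(E_t)\kappa(F_t)\big)P^z(t)\,dm(t).$$
*Then, for every tensor $v$,*
$$\|v\|_{[z]}\le\|v\|_{E_z\hat\otimes F_z}\le c(z)\,\|v\|_{[z]}.$$
*Dually, the norm of an operator $T$ obtained at $z$ from the family $(\mathcal L(E_t,F_t^*))$ lies between $\|T:E_z\to F_z^*\|$ and $c(z)\|T:E_z\to F_z^*\|$.*

Let $s=\sup_t\kappa(E_t)\kappa(F_t)$. In the three cases, $c(z)$ is at most $s$, $\frac2{\sqrt\pi}s$ and $K_Gs$. The corresponding bounds in [K, Theorem 3.1] are $s^2$, $2\sqrt{2/\pi}\,s^2$ and $\frac{32}\pi s^{5/2}$.

We need one lemma. Its second part is the familiar computation behind Kwapień's theorem [Kw] and Krivine's lattice form of Grothendieck's inequality (see [LT]). For a scalar matrix $\Phi$, let $x\Phi$ denote the sequence $(\sum_k\Phi_{kj}x_k)_j$.

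**Lemma 3.2.**

1. $\sigma(x\Phi)\le\|\Phi\|\,\sigma(x)\le\|\Phi\|\,\kappa(E)\,(\sum\|x_k\|^2)^{1/2}$.
2. $\|\sum x_k\otimes y_k\|_{E\hat\otimes F}\le K\,\sigma(x)\,\sigma(y)$.
3. *Let $(E_t)$ be a family, let $a=(a_j)$ be a finite sequence in $H^\infty(E)$, and let $\rho$ be as in (1.1). If $\sigma_t(a(t))\le\rho(t)$ a.e., then $\sigma_z(a(z))\le\Gamma_z(\rho)$.*

PROOF. 1. By adding zeros, assume that $\Phi$ is square. The seminorm $\sigma$ is invariant under unitary matrices, and a contraction is a convex combination of unitaries. The second inequality is the definition of $\kappa$.

2. For two Gaussian structures, apply the Cauchy–Schwarz inequality to
$$\sum x_k\otimes y_k=\mathbb E\Big[\Big(\sum g_kx_k\Big)\otimes\Big(\sum\bar g_ky_k\Big)\Big].$$

In the other cases we may assume that $F$ is a lattice. We test against an operator $T:E\to F^*$ of norm one, and put $q=(\sum|y_k|^2)^{1/2}$.

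Suppose that $E$ is Gaussian. Since $\mathbb E|g_1|=\sqrt\pi/2$,
$$\Big|\sum\langle Tx_k,y_k\rangle\Big|\le\Big\langle\Big(\sum|Tx_k|^2\Big)^{1/2},q\Big\rangle=\frac2{\sqrt\pi}\,\mathbb E\Big\langle\Big|T\sum g_kx_k\Big|,q\Big\rangle\le\frac2{\sqrt\pi}\,\sigma(x)\sigma(y).$$

Suppose that $E$ is a lattice, and put $p=(\sum|x_k|^2)^{1/2}$. Write $(x_k(i))_k=p_iu_i$ and $(y_k(j))_k=q_j\bar v_j$, with Euclidean unit vectors $u_i,v_j$. Then
$$\sum_k\langle Tx_k,y_k\rangle=\sum_{i,j}T_{ji}\,p_iq_j\,\langle u_i,v_j\rangle,$$
and (C) bounds this by $K_G\|p\|\|q\|$.

3. In the Gaussian case, apply (1.1) to $f=\sum g_ja_j$ and take expectations.

In the lattice case, choose constant diagonal matrices $D_j$ with $\sum|D_j|^2\le I$ and $\sum D_ja_j(z)=(\sum|a_j(z)|^2)^{1/2}$. The function $f=\sum D_ja_j$ satisfies $|f(t)|\le(\sum|a_j(t)|^2)^{1/2}$. Apply (1.1) to it. ∎

PROOF of Theorem 3.1. Tensoring two analytic functions shows that $\|x\otimes y\|_{[z]}\le\|x\|_z\|y\|_z$. This gives the first inequality.

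For the second, let $u\in H^\infty(E\otimes F)$ satisfy $\|u(t)\|_{E_t\hat\otimes F_t}\le1$ a.e. By Carathéodory's theorem and (B), there are bounded measurable $x_k,y_k$ such that a.e.
$$u(t)=\sum_{k=1}^Nx_k(t)\otimes y_k(t),\qquad\sum\|x_k(t)\|_t^2\le1,\qquad\sum\|y_k(t)\|_t^2\le1,$$
where $N=2\dim E\dim F+1$.

Apply Theorem 2.1 to the matrix with columns $x_k$ and the matrix with rows $y_k$. The sequences $a=x\Phi$ and $b=y\bar\Phi$ are then analytic, and $u=\sum a_j\otimes b_j$. By part 1 of the lemma, $\sigma_t(a(t))\le\kappa(E_t)$ and $\sigma_t(b(t))\le\kappa(F_t)$. Parts 2 and 3 now give
$$\|u(z)\|_{E_z\hat\otimes F_z}\le K\,\sigma_z(a(z))\,\sigma_z(b(z))\le c(z).$$
The statement about operators follows from (A). ∎

Taking families with two values, we obtain the following from (A).

**Corollary 3.3.** *Let $(E_0,E_1)$ and $(F_0,F_1)$ be finite-dimensional couples, each consisting of two norms on one space, and put*
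$$c=K\,\big(\kappa(E_0)\kappa(F_0)\big)^{1-\theta}\big(\kappa(E_1)\kappa(F_1)\big)^\theta.\tag{3.1}$$
*Let $c^*$ be the same expression for the dual spaces. Then*
$$\|u\|_{[E_0\hat\otimes F_0,E_1\hat\otimes F_1]_\theta}\le\|u\|_{E_\theta\hat\otimes F_\theta}\le c\,\|u\|_{[E_0\hat\otimes F_0,E_1\hat\otimes F_1]_\theta},\tag{3.2}$$
$$\|u\|_{E_\theta\check\otimes F_\theta}\le\|u\|_{[E_0\check\otimes F_0,E_1\check\otimes F_1]_\theta}\le c^*\,\|u\|_{E_\theta\check\otimes F_\theta}.\tag{3.3}$$

## 4. The infinite-dimensional case

In each couple $(E_0,E_1)$, the intersection is assumed dense in both spaces. As in [K], a *lattice couple* consists of two Banach lattices which are ideals in $L^0$ of a $\sigma$-finite measure space, and in which the simple functions with support of finite measure are dense.

The next statement comprises Theorems 4.2 and 4.4 of [K].

**Theorem 4.1.** *Let $(E_0,E_1)$ and $(F_0,F_1)$ be couples, and let $0<\theta<1$.*

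1. *Suppose that each couple either consists of type 2 spaces or is a lattice couple of 2-convex lattices. Put $\kappa(X)=T_2(X)$ or $M^{(2)}(X)$ accordingly, and let $\odot$ denote $\hat\otimes$.*
2. *Alternatively, suppose that each couple either consists of spaces with type 2 duals or is a lattice couple of 2-concave lattices. Put $\kappa(X)=T_2(X^*)$ or $M_{(2)}(X)$ accordingly, and let $\odot$ denote $\check\otimes$.*

*In either case, the spaces $Z_j=E_j\odot F_j$ embed in $(E_0+E_1)\check\otimes(F_0+F_1)$, and*
$$[E_0\odot F_0,E_1\odot F_1]_\theta=E_\theta\odot F_\theta.$$
*The norms satisfy (3.2) in case 1 and (3.3) in case 2, with the constant given by the expression (3.1).*

We reduce to Corollary 3.3 by localization, as Kouba does. Let $E$ denote $E_0\cap E_1$ or, for a lattice couple, the space of simple functions. Define $F$ in the same way.

The space $E$ is dense in $E_0\cap E_1$ for the intersection norm. Indeed, in the lattice case, let $f\ge0$ be approximated in $E_j$ by a simple function $s_j\ge0$. Then $g=\min(f,s_0+s_1)$ satisfies $|f-g|\le|f-s_j|$ for both $j$. Moreover, $g$ is a uniform limit of simple functions supported in one set of finite measure.

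The letters $G$ and $H$ denote finite-dimensional subspaces of $E$ and $F$. In the lattice case they are taken to be spanned by disjoint indicator functions. Limits in $G,H$ are along inclusion. We write $G_j$ for $G$ with the norm of $E_j$, and put $G_\theta=[G_0,G_1]_\theta$.

We use the following elementary property of both tensor norms.

**(F)** Suppose that $E$ and $F$ are dense in Banach spaces $X$ and $Y$, and give $G,H$ the induced norms. Then, for $u\in E\otimes F$, the norm $\|u\|_{G\odot H}$ decreases to $\|u\|_{X\odot Y}$.

For $\check\otimes$ these norms are all equal. For $\hat\otimes$, (F) follows from the definition, since $E\times F$ and $X\times Y$ have the same bounded bilinear forms.

The first lemma is a form of Stafney's observation [St].

**Lemma 4.2.** *Let $(X_0,X_1)$ be a couple, and let $X$ be a subspace dense in $X_0\cap X_1$ for the intersection norm. Then $X$ is dense in $X_\theta$. For $x\in X$, the norm $\|x\|_{[W_0,W_1]_\theta}$ decreases to $\|x\|_{X_\theta}$ as $W$ increases through the finite-dimensional subspaces of $X$ containing $x$.*

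PROOF. The first assertion holds because $X_0\cap X_1$ is dense in $X_\theta$ [BL, Theorem 4.2.2]. Monotonicity and the lower bound follow by interpolating inclusions.

Let $f$ belong to Calderón's space $\mathcal F(X_0,X_1)$, with $f(\theta)=x$. Let $r$ map the strip conformally onto $\mathbb D$, with $r(\theta)=0$. Then
$$f(z)=e^{(z-\theta)^2}x+r(z)h(z)\qquad\text{with }h\in\mathcal F(X_0,X_1).$$
By [BL, Lemma 4.2.3], $h$ is a limit of finite sums $\sum\psi_ix_i$ with $\psi_i\in\mathcal F(\mathbb C,\mathbb C)$ and $x_i\in X_0\cap X_1$. We may take $x_i\in X$. Substituting these sums for $h$ approximates $f$ by functions with values in finite-dimensional subspaces of $X$, without changing the value at $\theta$. ∎

*Remark.* Density in $X_0$ and in $X_1$ separately is not enough. Take the spaces $\ell_2(\mathbb Z)$ with weights $2^n$ and $2^{-n}$. The finitely supported sequences with $\sum x_n/(1+|n|)=0$ are dense in both, but not in $X_{1/2}=\ell_2$. In [K] and [DM], the density of $E\otimes F$ in $[Z_0,Z_1]_\theta$ is inferred from its density at the endpoints. We supply a proof, which also shows that the couple is compatible.

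**Lemma 4.3.** *Under the hypotheses of Theorem 4.1, the natural maps $Z_j\to(E_0+E_1)\check\otimes(F_0+F_1)$ are injective, and $E\otimes F$ is dense in $Z_0\cap Z_1$.*

PROOF. *Step 1: a Hilbert space representation.* Fix $j$. For a finite sequence $x$ in $E_j$ or $F_j$, put
$$\nu(x)=\Big(\sum\|x_k\|^2\Big)^{1/2}\ \text{ in case 1},\qquad \nu(x)=\sup_{\|h\|_2\le1}\Big\|\sum h_kx_k\Big\|\ \text{ in case 2}.$$
There is a constant $C$ with the following two properties.

(i) $\|\sum T_{kl}\,x_k\otimes y_l\|_{Z_j}\le C\|T\|\nu(x)\nu(y)$ for all scalar matrices $T$ and all finite sequences $x$ in $E$, $y$ in $F$.

(ii) Each $v\in E\otimes F$ equals $\sum x_k\otimes y_k$ for such sequences, with $\nu(x)^2=\nu(y)^2\le C\|v\|_{Z_j}$.

In case 1, (i) is Lemma 3.2 applied in $G_j$ and $H_j$, and (ii) follows from (F). In case 2, (i) is immediate and $E_j,F_j$ have cotype 2. Then (ii) is [Pi1, Theorem 4.1] applied to $v:G_j^*\to H_j$. That theorem says that a finite rank operator $v:X\to Y$ factors through a Hilbert space with $\gamma_2(v)\le C\|v\|$, where $C$ depends only on the cotype 2 constants of $X^*$ and $Y$.

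Write $u\in Z_j$ as an absolutely convergent series of elements of $E\otimes F$. Juxtapose their representations (ii) into two sequences $(x_k)$ and $(y_k)$. Since $\nu^2$ is subadditive under juxtaposition, the maps
$$Ah=\sum h_kx_k,\qquad Bh=\sum\bar h_ky_k$$
are bounded on $\ell_2$. By (i), the series $\Theta(T)=\sum T_{kl}\,x_k\otimes y_l$, summed over squares of complete blocks, converges in $Z_j$ uniformly for $T$ in the unit ball of $\mathcal L(\ell_2)$. Thus $\Theta$ carries bounded, strongly convergent sequences to norm convergent ones, and
$$\Theta(I)=u,\qquad\Theta(\langle\cdot,h'\rangle h)=Ah\otimes Bh'.\tag{4.1}$$

*Step 2: injectivity.* Define $R:(F_0+F_1)^*\to\ell_2$ by $\langle R\eta,h\rangle=\eta(Bh)$. The image of $u$ in $(E_0+E_1)\check\otimes(F_0+F_1)$ is the operator $AR$.

Let $q$ be the orthogonal projection onto $(\ker A)^\perp$, and let $\mathcal H$ be the closure of the range of $qR$. Then $\mathcal H^\perp$ is the orthogonal sum of $\ker A$ and a subspace on which $B$ vanishes. By (4.1), $\Theta$ annihilates the projection onto $\mathcal H^\perp$. We may therefore replace $\ell_2$ by $\mathcal H$ and $R$ by $qR$, keeping all the properties above.

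Now $A$ is injective and $R$ has dense range. If $AR=0$, it follows that $\mathcal H=\{0\}$ and $u=0$.

*Step 3: density.* For $u\in Z_0\cap Z_1$, we have two such representations, with $A_0R_0=A_1R_1$. Consider $S=A_1^{-1}A_0$ on its natural domain. It is closed and injective. Since $SR_0=R_1$, it has dense domain and dense range. By polar decomposition, we may identify $\mathcal H_1$ with $\mathcal H_0$ so that $S$ is positive and self-adjoint.

Let $p_n$ be the spectral projection of $S$ for $[1/n,n]$. For $h$ in the range of $p_n$, we have $\langle R_0\eta,h\rangle=\langle R_1\eta,S^{-1}h\rangle$. Hence
$$A_0h=A_1Sh\in E_0\cap E_1,\qquad B_0h=B_1S^{-1}h\in F_0\cap F_1.$$
Let $(h_i)$ be an orthonormal basis of this range, and let $e_N$ be the projection onto the span of its first $N$ vectors. Then
$$\sum_{i\le N}A_0h_i\otimes B_0h_i=\Theta_0(e_N)=\Theta_1(Se_NS^{-1}p_n).$$
As $N\to\infty$, these tensors converge to $\Theta_0(p_n)$ in $Z_0$ and to $\Theta_1(p_n)$ in $Z_1$. So $\Theta_0(p_n)=\Theta_1(p_n)$ lies in the closure of $(E_0\cap E_1)\otimes(F_0\cap F_1)$ in $Z_0\cap Z_1$. That closure is also the closure of $E\otimes F$. Finally, $p_n\to I$ strongly, so $\Theta_j(p_n)\to u$ in $Z_j$ for both $j$. ∎

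PROOF of Theorem 4.1. Fix $u\in E\otimes F$. We claim that
$$\lim_{G,H}\|u\|_{G_\theta\odot H_\theta}=\|u\|_{E_\theta\odot F_\theta},\qquad\lim_{G,H}\|u\|_{[G_0\odot H_0,G_1\odot H_1]_\theta}=\|u\|_{[Z_0,Z_1]_\theta}.\tag{4.2}$$
Both nets decrease and dominate the asserted limits, because all the inclusions are contractive.

For the first limit, use (F) to choose $G'\subset E_\theta$ and $H'\subset F_\theta$ which, with the induced norms, give the norm of $u$ up to $\varepsilon$. By Lemma 4.2 and Dini's theorem on the unit spheres, the inclusions $G'\to G_\theta$ and $H'\to H_\theta$ eventually have norm at most $1+\varepsilon$.

For the second limit, use Lemmas 4.2 and 4.3 to choose a finite-dimensional $W\subset E\otimes F$ such that $[W_0,W_1]_\theta$ gives the norm of $u$ up to $\varepsilon$. Here $W_j$ carries the norm of $Z_j$. By (F) and Dini's theorem, the inclusions $W_j\to G_j\odot H_j$ eventually have norm at most $1+\varepsilon$. Interpolating them completes the proof of (4.2).

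Type 2 constants do not increase on passing to subspaces or quotients. The 2-convexity and 2-concavity constants do not increase on passing to sublattices. Thus $\kappa(G_j)\le\kappa(E_j)$ in case 1, and the constant of $G_j^*$ is at most $\kappa(E_j)$ in case 2. The same holds for $H_j$.

Corollary 3.3 and (4.2) now give the stated inequalities on $E\otimes F$. By Lemmas 4.2 and 4.3, this space is dense in both $E_\theta\odot F_\theta$ and $[Z_0,Z_1]_\theta$. The identity therefore extends to an isomorphism between them, which commutes with their natural maps into $(E_0+E_1)\check\otimes(F_0+F_1)$. ∎

## 5. Applications

Write $L^p=L^p[0,1]$. Let $1/p_\theta=(1-\theta)/p_0+\theta/p_1$, and define $q_\theta$ in the same way. We have $M^{(2)}(L^p)=1$ for $p\ge2$ and $M_{(2)}(L^p)=1$ for $p\le2$. Theorem 4.1 therefore gives [K, Corollary 5.1] with the following constant.

**Corollary 5.1.** *The formula*
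$$[L^{p_0}\odot L^{q_0},L^{p_1}\odot L^{q_1}]_\theta=L^{p_\theta}\odot L^{q_\theta}$$
*holds for $\hat\otimes$ when all four exponents lie in $[2,\infty]$, and for $\check\otimes$ when they all lie in $[1,2]$. The two norms differ by a factor of at most $K_G$.*

The Schatten class $C_p$ has type 2 for $2\le p<\infty$ [T]. The same formulas therefore hold for these classes, with exponents in $[2,\infty)$ and $(1,2]$ respectively. The constant is (3.1) with $K=1$.
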